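\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sco}{\operatorname{sc}}
\newcommand{\cL}{\mathcal L}
\newcommand{\HH}{\mathsf H}
\newcommand{\II}{\mathsf I}
\newcommand{\bb}{\mathbf b}
\newcommand{\bt}{\mathbf t}

\begin{document}

\title{The rare-event tail of gapped local sequence alignments: exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\em Summary} The probability that two random sequences of length $n$ have
optimum local alignment score $s$ is determined with relative error $o(1)$,
from scores of order $\ln n$ up to any fixed fraction of the largest possible
score. The affine gap costs are fixed, and the proof covers the whole
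logarithmic phase. There is a threshold $\rho_c n$. Below it the probability is
$K_0(n-s/\rho_c)^2e^{-\lambda s}$. Above it the probability has order
$n^{-1}e^{-n\Phi(s/n)}$, with $\Phi$ analytic and strictly convex. An explicit
crossover function joins the two regions.

This replaces the Gaussian correction to the Gumbel distribution that has been
fitted to rare-event simulations. It also proves the leading order of the
finite-size correction used in BLAST, and shows that the ensemble sampled in
the simulations has a first-order transition at temperature $1/\lambda$.
\end{abstract}

\maketitle

\paragraph*{Introduction}
Searches in DNA and protein databases rank their hits by the optimum score $S$
of a {\em local alignment}. A hit is judged by the probability $p(s)$ that two
unrelated sequences have $S=s$, and the interesting hits lie where $p(s)$ is
far too small for direct sampling. Hartmann~\cite{hartmann} reached this
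region by weighting pairs of sequences with $e^{S/T}$. For gapped protein
alignments he found a tail below the Gumbel form, attributed this to edge
effects, and fitted the data by
\begin{equation}\label{fit}
p(s)\propto\exp\big[-\lambda(s-u)-\lambda_2(s-u)^2-e^{-\lambda(s-u)}\big].
\end{equation}
He also saw signs of a phase transition near $T=1/\lambda$. Later simulations
went deeper into the tail~\cite{wolfsheimer,newberg}, and Fieth and
Hartmann~\cite{fieth} found that Eq.~(\ref{fit}) does not describe the whole
range.

BLAST treats edge effects by shortening the sequences by the length of an
alignment of score $s$~\cite{gish,island}. In the version of Park {\em et
al.}~\cite{park}, the area $nm$ is replaced by $\E[(n-L_1)_+(m-L_2)_+]$, with
Gaussian lengths $L_1,L_2$. For gapped alignments such formulas rest on a
heuristic analogy with renewal and Markov additive
processes~\cite{spouge,pss}.

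Prefactors have been obtained rigorously without gaps~\cite{dkz}, and for a
bounded number of gaps or an opening cost that grows with the
score~\cite{siegmund}. For fixed gap costs one knows the transition between
logarithmic and linear growth of $S$~\cite{aw}, strong laws and upper
bounds~\cite{zhang,chan}, and the decay rate $\lambda$, which is the zero of a
limiting cumulant generating function~\cite{bundschuh,gy}. These results give
neither the prefactor of the tail nor its form for scores comparable to the
sequence length. In this work both are derived. The precise statement is the
theorem under {\em Results}.

The sequences $x$ and $y$ have independent letters from a finite alphabet of at
least two letters, with frequencies $f_a>0$. We write $P(x)$ for the
probability of $x$. An alignment is a lattice path $\pi$ with steps $(1,1)$,
$(1,0)$ and $(0,1)$. A diagonal step into $(i,j)$ scores $\sigma(x_i,y_j)$. A
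maximal run of $l$ horizontal or of $l$ vertical steps is a gap and scores
$-\alpha-\beta(l-1)$. The total is $\sco(\pi)$. The {\em size} $|\pi|$ is the
number of letters used, and the {\em level} of the vertex $(i,j)$ is $i+j$.

The global score $G(x,y)$ is the maximum over paths from corner to corner. The
local score $S$ is the maximum over all paths in the rectangle. For lengths
$n,m$ let $p_{nm}(s)=\PP(S=s)$ and $p_n=p_{nn}$. Let $G_n$ be the global score
for lengths $n,n$. We assume the following.
\begin{itemize}
\item[(A1)] The matrix $\sigma$ is symmetric and integer, and
$\alpha\ge\beta\ge1$ are integers. Also $\sigma(a,a)>0$, and
$d(a,b)=\frac12[\sigma(a,a)+\sigma(b,b)]-\sigma(a,b)>0$ for $a\ne b$.
\item[(A2)] The number $\alpha-\beta$ and the numbers $\sigma(a,b)+2\beta$ with
$d(a,b)\le2\alpha$ have greatest common divisor one.
\item[(A3)] The system is in the logarithmic phase: $\lim_n\E G_n/n<0$.
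\end{itemize}
Condition (A2) excludes periodic oscillations of $p(s)$. By superadditivity,
for $\theta>0$,
\begin{equation}
\Lambda(\theta)=\lim_n\tfrac1n\ln\E e^{\theta G_n}
=\sup_n\tfrac1n\ln\E e^{\theta G_n}.
\end{equation}
This function is convex and differs from $\theta\sigma_{\max}$ by a bounded
amount, where $\sigma_{\max}=\max_a\sigma(a,a)$. By (A3) and the
Azuma--Hoeffding inequality it is negative for small $\theta$. Its unique
positive zero is called $\lambda$.

\paragraph*{Method}
The idea is to treat an optimal alignment as a one-dimensional chain, in which
optimality acts as an interaction of unbounded range. Lemmas
\ref{norm}--\ref{two} show that this interaction decays exponentially on
average. The difficulty is that competing paths use the same letters, even
when they are far apart. Lemmas \ref{cluster} and \ref{residue} then lead to a
local limit theorem.

This plan follows Ornstein--Zernike theory~\cite{civ,ms}. We also borrow
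Kesten's idea of inserting patterns~\cite{kesten}, a differential inequality
and the minimal covers known from self-avoiding walks~\cite{ms}, a finite-size
criterion of Simon's type~\cite{simon}, and the Goulden--Jackson cluster
method~\cite{gj}. The versions needed here are proved below.

Fix $\theta\ge\lambda$ and write $\Lambda=\Lambda(\theta)\ge0$. Positive
constants $c,C$ may change from line to line, and $\asymp$ means equality up to
such factors. Three elementary facts are used throughout.
\begin{itemize}
\item[(F1)] Scores add under concatenation, with a bonus $\alpha-\beta$ if two
gaps merge.
\item[(F2)] If one letter is added, deleted or changed, any path can be adapted
without new aligned pairs and with a loss of at most $C$.
\item[(F3)] One has $\sco(\pi)=\frac12\sum\sigma(a,a)-\operatorname{cost}(\pi)$,
where the sum runs over the letters used. A diagonal step costs $d(a,b)$. A gap
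costs its penalty plus $\frac12\sigma(a,a)$ for each of its letters. Thus
{\em identities}, the steps that align equal letters, are free, and every other
step costs at least $\frac12$.
\end{itemize}

Put $\phi(\pi)=\theta\sco(\pi)-\Lambda|\pi|/2$. For sequences of lengths $i,j$
with $i+j=N$, put $q(x,y)=P(x)P(y)e^{\theta G(x,y)-\Lambda N/2}$. Let $z_{ij}$
be the sum of $q$ over these pairs, and let $Z_N=\sum_{i+j=N}z_{ij}$. Symmetry
and (F1) give $z_{ij}^2=z_{ij}z_{ji}\le z_{NN}\le1$. Cutting an optimal path at
level $N$ gives $Z_{N+N'}\le CZ_NZ_{N'}$, and $Z_N^{1/N}\to1$. Therefore
\begin{equation}\label{basic}
z_{ij}\le1,\qquad c\le Z_N\le N+1 .
\end{equation}
These bounds hold for every $\theta>0$.

Define letter frequencies
$\hat f_a=\zeta^{-1}f_ae^{[\theta\sigma(a,a)-\Lambda]/2}$, where $\zeta$ is the
normalization. Then
\begin{equation}\label{zeta}
\zeta>1 .
\end{equation}
Indeed, by (F3), $z_{nn}\zeta^{-2n}$ is the mean of
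$e^{-\theta\min\operatorname{cost}}$ for independent sequences drawn from
$\hat f$. At most $e^{\delta n}$ sequences lie within cost $\epsilon n$ of a
given one, where $\delta\to0$ as $\epsilon\to0$. Each has probability at most
$(\max_a\hat f_a)^n$. So the mean decays exponentially, while
$z_{nn}^{1/n}\to1$.

Let $\mathcal T_{ij}$ be the operator with kernel
$\exp[\theta G(x,y)/2-\Lambda N/4]$ between the spaces $L^2(P)$ of sequences of
lengths $i$ and $j$. Its Hilbert--Schmidt norm is $z_{ij}^{1/2}\le1$. The first
lemma says that $x$ and $y$ are far from independent under the weight $q$.

\begin{lemma}\label{norm}
For all large $N=i+j$, the operator norm satisfies
$\|\mathcal T_{ij}\|\le N^{-2}$.
\end{lemma}

\begin{proof}
Let $R$ be the law of a pair $(X,Y)$ of sequences of fixed lengths. Write $\HH$
for entropy, $\II(R)$ for mutual information, and
$\Delta(R)=\sum R\ln(R/q)\ge0$. Let $\gamma$ be the infimum of $\Delta/\II$
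over all lengths and all $R$ with $\II>0$. One letter drawn from $\hat f$ and
written into both sequences has $\Delta=\II-2\ln\zeta$. Hence $0\le\gamma<1$,
and for every $R$
\begin{equation}\label{psi}
\Psi(R):=\Delta-\gamma\II
=-\E\ln q-(1-\gamma)\HH(X,Y)-\gamma\HH(X)-\gamma\HH(Y)\ge0 .
\end{equation}

Suppose the lemma fails for infinitely many $N$. We construct a law that
violates (\ref{psi}). There are probability vectors $\mu,\nu$ with
$\|\mathcal T_{ij}\|=\sum\sqrt{q(x,y)\mu(x)\nu(y)}$. The law
$R=\sqrt{q\mu\nu}/\|\mathcal T_{ij}\|$ satisfies
\[
\Delta(R)+\II(R)\le\sum R\ln\frac Rq+\sum R\ln\frac R{\mu\nu}
=-2\ln\|\mathcal T_{ij}\|\le4\ln N .
\]
We use the entropy inequality
$R(\mathcal A)\ln[1/R_0(\mathcal A)]\le\ln2+\sum R\ln(R/R_0)$, valid when $R_0$
has mass at most one. For small $c$, pairs with an optimal path of fewer than
$cN$ diagonal steps have $G\le-\beta N/2$. Their $q$-mass is exponentially
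small, so their $R$-probability is $o(1)$.

Fix an integer $J>12/(1-\gamma)$ and put $A=40J+80$. Fix a pair $(X_*,Y_*)$
whose law $R_*$ has $\II(R_*)>0$ and $\Psi(R_*)\le\II(R_*)/(JA)$. A {\em
pattern} is a concatenation of $k=\lceil A\ln N/\II(R_*)\rceil$ independent
copies of this pair. Call its law $R'$.

Draw $(X,Y)$ from $R$ and select an optimal path by a fixed rule. Choose $J$ of
its diagonal steps uniformly, and let $\bt$ be the ordered list of their
starting vertices. If there are fewer than $cN$ diagonal steps, take all $J$
vertices at the origin. Insert independent patterns at $\bt$, obtaining
$(X',Y')$. By (F1) and (F2),
\[
\E\ln q(X',Y')\ge\E\ln q(X,Y)+Jk\,\E\ln q(X_*,Y_*)-CJ .
\]
The list $\bt^x$ of first coordinates has $\HH(\bt^x)\le J\ln(N+1)$ and
$\HH(\bt^x|X,Y)=\HH(\bt|X,Y)\ge(J-o(1))\ln N$. Its mutual information with $X$
is thus $o(\ln N)$. Consequently
\[
\HH(X')\ge\HH(X'|\bt^x)\ge\HH(X)+Jk\,\HH(X_*)-o(\ln N),
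\]
and likewise for $Y'$. The chain rule gives
\[
\HH(X',Y')=\HH(X,Y)+Jk\,\HH(X_*,Y_*)+\HH(\bt|X,Y)-\HH(\bt|X',Y') .
\]
We claim that $\HH(\bt|X',Y')\le\frac12J\ln N$ for large $N$. If so, the law of
$(X',Y')$ has
\[
\Psi\le[\,4+1-(1-\gamma)J/2+o(1)\,]\ln N<0,
\]
which is the desired contradiction.

To prove the claim, compare with a reference experiment. In it $X$ and $Y$ keep
their marginals, $\bt$ is uniform on the monotone lists of $J$ vertices, and
the three are independent. There are at most $(N+1)^{2J}$ lists. So the true
experiment has relative entropy at most $(2J+4+o(1))\ln N$ with respect to the
reference.

Consider windows in $X'$ and $Y'$ of the same lengths as a pattern. Let
$\bar\mu,\bar\nu$ be the reference laws of uniformly placed windows. {\em Flag}
a pair of windows if its content satisfies $R'\ge N^{A/2}\bar\mu\bar\nu$. Each
inserted pattern is flagged with probability $1-o(1)$. Indeed, by the law of
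large numbers $R'$ exceeds the product of its marginals by a factor
$N^{A+o(1)}$. By Markov's inequality, $\bar\mu$ or $\bar\nu$ exceeds $N$ times
the corresponding marginal with probability at most $2/N$.

Call a flag false if no inserted pattern overlaps both of its windows. In the
reference experiment, given $\bt$, two such windows are independent, with laws
bounded by $N^{2J+2}\bar\mu$ and $N^{2J+2}\bar\nu$. Hence a false flag exists
with reference probability at most $N^{4J+7-A/2}$. By the entropy inequality
its true probability is at most $1/8+o(1)$.

If all patterns are flagged and no flag is false, there are $O(k^2)$ flags,
which leaves $N^{o(1)}$ possibilities for $\bt$. Thus
$\HH(\bt|X',Y')\le(J/4+o(1))\ln N$.
\end{proof}

Call two paths {\em separated} if every vertex of one has $\ell^1$ distance
more than $D$ from every vertex of the other.

\begin{lemma}\label{far}
There is a $D$ such that, for any four endpoints,
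\begin{equation}\label{pair}
\E\max_{\pi_1,\pi_2}e^{[\phi(\pi_1)+\phi(\pi_2)]/2}
\le Ce^{-c(|\pi_1|+|\pi_2|)},
\end{equation}
where the maximum runs over separated paths with these endpoints. One path may
be absent. The bound remains true if $\pi_1$ must contain up to two prescribed
runs of diagonal steps, with the factor $e^{\phi/2}$ of each such step replaced
by $\delta_{ab}/(\zeta f_a)$, where $a,b$ are its letters.
\end{lemma}

\begin{proof}
Choose $B$ so that Lemma \ref{norm} holds for $N\ge B$ and
$(2B+3)e^{\theta(\alpha-\beta)}B^{-2}\le\frac12$. Put $D=B+1$. Make each
prescribed step a block. Cut the other portions of the paths into full blocks,
of size $B$ or $B+1$, and at most four shorter remainders.

Fix the corners of all blocks. By (F1), the weight is at most the product of
the kernels of the blocks, times $e^{\theta(\alpha-\beta)}$ per full block. The
kernel of a prescribed step is $\zeta^{-1}$ times that of the identity
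operator. We show that the mean of the product is at most the product of the
norms.

Two disjoint monotone curves cannot change sides. Indeed, the points of $\pi_2$
lying weakly north-west of some point of $\pi_1$, and those lying weakly
south-east of one, form disjoint closed sets with connected union. By symmetry,
assume that $\pi_2$ is above $\pi_1$ on common vertical lines and to its left
on common horizontal lines.

Order the blocks by starting level. By separation, if two blocks share a letter
of $x$, the block of $\pi_1$ comes first. If they share a letter of $y$, the
block of $\pi_2$ comes first. Call the $y$-letters of a block of $\pi_1$ its
input and its $x$-letters its output, and conversely for $\pi_2$. A shared
letter is then an output of the earlier block and an input of the later one.

Let $g_l$ be the product of the first $l$ kernels, averaged over their inputs.
Then $g_l$ is obtained by applying the $l$th operator to $g_{l-1}$ in the input
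variables of that block, with the other variables fixed. So $\|g_l\|_2$ is at
most the product of the first $l$ norms, as required.

Each full block has at most $2B+3$ shapes. After summing over corners it
contributes at most $\frac12$. A prescribed step contributes $\zeta^{-1}<1$,
and a remainder at most a constant.
\end{proof}

A vertex of $\pi_1$ within distance $D$ of a vertex of $\pi_2$ is a {\em
contact}. To cut at a contact, cut $\pi_1$ there, and cut $\pi_2$ at its first
vertex of at least that level, or at its end if there is none. The two cut
points are within $2D+1$ of each other. Hence the parts before and after the
cut share a bounded number of letters. Replacing these by independent copies on
one side shows that means like (\ref{pair}) are submultiplicative under cuts,
up to a constant.

Two paths are {\em tied} if their starts are within $2D+1$ of each other and so
are their ends. The endpoints of $\pi_1$ then count as contacts. Contacts at
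the endpoints of $\pi_1$ affect only the constant in (\ref{pair}), since its
first and last steps can be dropped.

A path together with its letters is a {\em word} in the columns $(a,b)$,
$(a,-)$ and $(-,b)$. A word is {\em canonical} if it has the best score among
words with the same two sequences, the same first step and the same last step.
Ties are broken lexicographically by steps. Let $\cL$ be the set of canonical
words, including the empty one.

Every contiguous part of a canonical word is canonical, because an improvement
of the part would improve the whole. A pair of sequences has at most nine
canonical words. One of them is optimal, and by (F2) all are within $C$ of
optimal.

Give a word the weight $W(w)=P(w)e^{\phi(w)}$, where $P(w)$ is the probability
of its letters. Then $W(uv)\asymp W(u)W(v)$, and $W(uv)/W(u)$ depends on $u$
only through its last column. For $\frac12\le r<1$ define
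\[
Z(r)=\sum_{w\in\cL}W(w)r^{|w|},\qquad \PP_r(w)=W(w)r^{|w|}/Z(r).
\]
By (\ref{basic}), $c/(1-r)\le Z(r)<\infty$. Under $\PP_r$, a given prefix or
suffix $u$ has probability at most $CW(u)$.

Next we glue two canonical words. A {\em marker} consists of $k$ identities,
with $k$ even and letters drawn independently from $\hat f$. Take independent
words $U,V$ with law $\PP_r$, independent markers $M,M'$, and a fixed word $e$
of at most two columns. Form $\pi=UMeM'V$.

\begin{lemma}\label{glue}
There is an event $\mathcal E$ of probability at least $1-\epsilon_k$, with
$\epsilon_k\to0$ uniformly in $r$, on which every path $\pi'$ with the endpoints
of $\pi$ has two properties. First, $\sco(\pi')\le\sco(\pi)+C\ln k$. Second, if
$\sco(\pi')\ge\sco(\pi)-k^{1/4}$, then $\pi'$ contains all but $C\sqrt k$ of
the marker steps.
\end{lemma}

\begin{proof}
Consider a piece $\pi_1$ of $\pi$ that has size $t$ and meets the middle part
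$MeM'$. Specify it by its end levels relative to the start of $M$. Let $\Gamma$
be the largest gain $\sco(\pi_2)-\sco(\pi_1)$ over paths $\pi_2$ tied to
$\pi_1$ without interior contact. Put $\Gamma=-\infty$ if there is no such
piece or path. The boundedly many letters outside $\pi_1$ that $\pi_2$ can use
may be replaced by fresh ones.

In $\E e^{\theta\Gamma/2}$, a suffix $u$ of $U$ enters with weight at most
$CW(u)e^{-\phi(u)/2}=CP(u)e^{\phi(u)/2}$, and similarly a prefix of $V$. A
marker column enters with weight $\hat f_ae^{-\phi/2}=f_a^2/(\zeta f_a)$. The
word $e$ changes only the constant. Lemma \ref{far}, summed over polynomially
many shapes, gives $\E e^{\theta\Gamma/2}\le Ce^{-ct}$. There are $O(k+t)$
pieces of size $t$. By Markov's inequality, with probability $1-O(1/k)$ all
pieces satisfy
\begin{equation}\label{gain}
\Gamma\le C\ln k-ct .
\end{equation}
Two different stretches of $l$ marker letters agree with probability at most
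$(\max_a\hat f_a)^l$, even if they overlap. Let $\mathcal E$ be the event that
(\ref{gain}) holds and no stretch of length $\lceil k^{1/4}\rceil$ is repeated
in the markers.

Cut $\pi$ and $\pi'$ at the nearest contacts on both sides of each end of the
middle part. The two outer portions of $\pi'$ gain at most $C$, since $U$ and
$V$ are canonical. If the middle part has no contact, the total gain is at most
$C\ln k-ck$, and both assertions hold for large $k$.

Otherwise there are two portions that straddle the ends and obey (\ref{gain}),
and one inner portion. By (F3) the inner portion gains at most $C-n'/2$, where
$n'$ counts its steps that are not identities. This proves the first assertion.

If the total gain is at least $-k^{1/4}$, then $n'$ and the sizes of the
straddling portions are $O(k^{1/4})$. So the inner portion has $O(k^{1/4})$
runs of identities. As there are no long repeats, each run has $O(k^{1/4})$
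steps that are not marker steps. The inner portion has size $4k-O(k^{1/4})$,
and the second assertion follows.
\end{proof}

Let $\tilde U$ be the canonical word with the sequences, first step and last
step of $\pi$. Between two steps of a marker, the marker is the only path of
zero cost. So on $\mathcal E$, for large $k$, the word $\tilde U$ follows the
central half of both markers. Then $\tilde U$ and $|U|$ determine $U,M,M',V$ up
to $81$ choices. Since $\sco(\tilde U)\ge\sco(\pi)$,
\begin{equation}\label{density}
\PP(\mathcal E,\ \tilde U=w,\ |U|=N)\le C_k\,\PP_r(w)/Z(r).
\end{equation}

Call two paths {\em disjoint} if they share no diagonal step. Let
$\mathcal C_A$ be the set of sequence pairs that have two disjoint global paths
with scores at least $G-A$. A word is in $\mathcal C_A$ if its sequences are.

\begin{lemma}\label{pole}
One has $Z(r)\le C/(1-r)$. For each $A$, $\PP_r(\mathcal C_A)\to0$ as
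$r\uparrow1$.
\end{lemma}

\begin{proof}
Take $e$ empty and fix $k$ with $\epsilon_k\le\frac12$. Summing (\ref{density})
over $w$ and $N\le|w|$ gives $Z^2\le C(Z+Z')$. Hence $-(1/Z)'\ge c$ near $r=1$,
and integration gives the first claim.

Now let $k$ be so large that $A+C\ln k\le k^{1/4}$. Consider the global paths
of the glued sequences that are within $k^{1/4}$ of optimal. Let $t^*$ be the
least level by which any two of them have shared a diagonal step. It is a
function of $\tilde U$. On $\mathcal E$ we have $t^*\le|U|+2k$. If also
$U\in\mathcal C_A$, its two disjoint paths, continued along $MM'V$, show that
$t^*\ge|U|$.

Thus only $2k+1$ values of $N$ occur in (\ref{density}) for each $w$, and
$\PP_r(\mathcal C_A)\le\epsilon_k+C_k/Z(r)$. Let $r\uparrow1$ and then
$k\to\infty$.
\end{proof}

\begin{lemma}\label{two}
The bound (\ref{pair}) holds with the maximum taken over all disjoint pairs.
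The constants are uniform for $\theta$ in compact subsets of $[\lambda,\infty)$.
\end{lemma}

\begin{proof}
Let $Y_N$ be the mean of the maximum in (\ref{pair}) over tied disjoint pairs
with $\pi_1$ from the origin to $(i,j)$, summed over $i+j=N$. Pairs in which
one score is below $G-A$ contribute at most $Ce^{-\theta A/2}Z_N$. For the
other pairs, (F2) turns $\pi_2$ into a global path disjoint from $\pi_1$, so
the sequences lie in $\mathcal C_{A+C}$. Since $A$ is arbitrary, Lemma
\ref{pole} gives
\begin{equation}\label{abel}
(1-r)\sum_NY_Nr^N\to0\qquad(r\uparrow1).
\end{equation}
For $N>N_0$, cut at the last contact of level at most $N_0$ and at the next
contact. By Lemma \ref{far},
\[
Y_N\le C\sum_{t\le N_0<t+t'\le N}Y_t\,e^{-ct'}\,Y_{N-t-t'} .
\]
By (\ref{abel}) there is an $N_0$ for which
$C\sum_{t\le N_0<t+t'}Y_te^{-ct'}\le\frac12$. The sum stays below one when a
factor $e^{\delta(t+t')}$ with small $\delta$ is inserted. Induction gives
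$Y_N\le Ce^{-\delta N}$.

A general disjoint pair is either separated or can be cut at its first and last
contacts, in polynomially many ways. Lemma \ref{far} bounds the outer parts,
and $Y_N$ bounds the inner part. Finally, a small change of $\theta$ changes
$\phi(\pi)$ by a small multiple of $|\pi|$, which gives the uniformity.
\end{proof}

Let $\mathcal F$ be the set of {\em forbidden} words, those which are not
canonical although all their proper contiguous parts are. A word is canonical
exactly when it contains no forbidden word. Each pair of sequences has
boundedly many forbidden words.

Compare $w\in\mathcal F$ with the canonical word that has the same sequences
and end steps. The two share no interior step, for otherwise they would agree
both before and after it. The canonical word scores at least as much as $w$.
Lemma \ref{two} therefore gives
\begin{equation}\label{forbidden}
\sum_{w\in\mathcal F,\,|w|=N}W(w)\le Ce^{-cN}.
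\end{equation}

Let $i(w)$ be the number of $x$-letters of $w$. For complex $z$ and
$\eta=(\eta_1,\eta_2)$ put
$W_{z,\eta}(w)=W(w)z^{|w|}e^{\eta_1i(w)+\eta_2\sco(w)}$. For canonical words
$u,v$ with $L$ columns, let $\mathcal G_{uv}(z,\eta)$ be the sum of
$W_{z,\eta}(w)/W_{z,\eta}(u)$ over $w\in\cL$ with prefix $u$ and suffix $v$.
This defines a finite matrix $\mathcal G$.

\begin{lemma}\label{cluster}
For every large $L$ one has $\mathcal G=(1-\Pi)^{-1}$, where the matrix
$\Pi(z,\eta)$ is analytic for $|z|<1+c$ and $|\mathrm{Re}\,\eta|<c$.
\end{lemma}

\begin{proof}
Call a word locally canonical if all its parts of at most $L$ columns are
canonical. Take such a word with $L+N$ columns. An occurrence of a forbidden
word in columns $t+1,\dots,t'+L$ defines an interval $[t,t']\subseteq[0,N]$
with $t<t'$. The indicator of $\cL$ equals $\sum(-1)^{|\mathcal J|}$, summed
over all sets $\mathcal J$ of occurrences.

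Split $[0,N]$ at the integers that are interior to no member of $\mathcal J$.
The weights factorize, so $\mathcal G=\sum_{l\ge0}\Pi^l$ as a power series in
$z$. Here $\Pi_{uv}$ is the sum of $\mu(w)W_{z,\eta}(w)/W_{z,\eta}(u)$ over
locally canonical words from $u$ to $v$ with $N\ge1$. The coefficient $\mu(w)$
is the sum of $(-1)^{|\mathcal J|}$ over sets whose interiors cover
$1,\dots,N-1$.

We have $|\mu(w)|\le1$, by induction for arbitrary families of integer
intervals. If one interval contains another, the covers that use the larger one
cancel in pairs, so it can be discarded. If none contains another, the leftmost
point lies in at most one interval. That interval is then compulsory and can be
removed together with its points.

If $N\ge2$ and $\mu(w)\ne0$, forbidden words cover $w$. In a minimal cover the
odd-numbered members do not overlap, and neither do the even-numbered ones. So
$w=u_0w_1u_1\cdots w_lu_l$, where the $w_j$ are forbidden, the $u_j$ are
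locally canonical, and $\sum|u_j|\le\sum|w_j|$. In particular
$|w|\le3\sum|w_j|-\sum|u_j|$.

For $\epsilon>0$, the sum of $W(u)e^{-\epsilon|u|}$ over locally canonical
words is bounded uniformly in large $L$. To see this, cut $u$ into pieces of a
fixed large number $L_0$ of columns. By (\ref{basic}) each contributes at most
$CL_0^2e^{-\epsilon L_0}\le\frac12$. Hence the sum of $W(w)e^{\epsilon|w|}$
over covered words is at most
\[
C_\epsilon\sum_{l\ge1}\Big(C_\epsilon
\sum_{w\in\mathcal F,\,|w|>L}W(w)e^{3\epsilon|w|}\Big)^l .
\]
By (\ref{forbidden}) this is finite for small $\epsilon$ and large $L$.
\end{proof}

For imaginary $\eta$, the matrix $\mathcal G$ is thus meromorphic in $|z|<1+c$
and analytic in $|z|<1$. By Lemma \ref{pole}, its poles on the unit circle are
simple.

\begin{lemma}\label{residue}
For $|z|=1$ and imaginary $\eta$, the only pole is at $z=1$ and $\eta=0$ modulo
$2\pi\mathrm i$. Its residue has rank one.
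\end{lemma}

\begin{proof}
Fix such $z,\eta$ and a suffix $v_0$. Write $W_{z,\eta}=W\omega$, so that
$|\omega|=1$. Define
\[
H(u)=\lim_{r\uparrow1}(1-r)\sum_wW(w)\omega(w)r^{|w|},
\]
with the sum over $w\in\cL$ that have prefix $u$ and suffix $v_0$. Define $H_0$
in the same way without $\omega$ and without the suffix condition. The limits
exist because Lemma \ref{cluster} holds for all large $L$.

Both $H$ and $H_0$ are additive over one-column extensions of $u$. They define
finite measures on infinite words, with $|H|\le H_0$. On $\cL$ the functions
$h=H/(W\omega)$ and $h_0=H_0/W$ are bounded, by Lemma \ref{pole}. For $u$ with
$L$ columns, $h(u)=\lim_{r\uparrow1}(1-r)\mathcal G_{uv_0}(rz,\eta)$.

Let $u^l$ denote the last $l$ columns of $u$. The difference $h(u)-h(u^l)$
comes from continuations $v$ with $u^lv\in\cL$ and $uv\notin\cL$. Then
$uv=u'wv'$, where $u',v'\in\cL$ and $w\in\mathcal F$ straddles the junction and
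has more than $l$ columns. Summing over $u'$, $v'$ and the position of the
junction gives
\[
\E_r|h(U)-h(U^l)|\le C\sum_{w\in\mathcal F,\,|w|>l}|w|W(w)\le Ce^{-cl}.
\]
The same bound holds for $h_0$.

Let $m_l(u)$ be the ratio $H/H_0$ evaluated on the first $l$ columns of $u$,
taken as zero where undefined. Under $H_0$ this is a bounded martingale, so it
converges in $L^1$ to $dH/dH_0$. Words of equal size define disjoint cylinders.
Hence $\sum_{|u|=N}|H(u)-m_l(u)H_0(u)|\to0$ as $l\to\infty$, uniformly in
$N\ge2l$. Write $\approx$ when a difference tends to zero in probability as
first $r\uparrow1$ and then $l\to\infty$. We have shown that
\begin{equation}\label{mart}
\omega(U)h(U^l)\approx m_l(U)h_0(U^l).
\end{equation}

Now glue, with $k$ fixed. By (\ref{density}), the law of $\tilde U$ on
$\mathcal E$ has density at most $C_k(1-r)(|w|+1)$ with respect to $\PP_r$.
Also $(1-r)|\tilde U|$ is tight, because $Z(\sqrt r)\le CZ(r)$. So (\ref{mart})
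holds for $\tilde U$ on $\mathcal E$.

If $\tilde U$ shares a diagonal step with $U$ beyond column $l$, the two words
agree up to that step. If it does not, compare $U$ with the part of $\tilde U$
before the center of $M$. After at most $l$ aligned pairs are replaced by gaps,
(F2) shows that $U\in\mathcal C_A$ for some $A=A(k,l)$. This has probability
$o(1)$ as $r\uparrow1$. The same argument applies to the end of $V$. Therefore
\begin{equation}\label{ends}
\omega(\tilde U)h(V)\approx m_l(U)h_0(V)\qquad\text{on }\mathcal E .
\end{equation}

Use two kinds of word $e$. The first is a column $(a,b)$ with
$d(a,b)\le2\alpha$. The second is a gap, in either direction, of one or two
copies of a letter with minimal $\sigma(a,a)$. By (F3), $\pi$ is then optimal
between the centers of the markers. In the first case any other path has at
least two gaps. In the second case any path has at least as many gap letters.

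So when the events $\mathcal E$ for $e$ and for the empty word both occur,
inserting $e$ multiplies $\omega(\tilde U)$ by $\omega(e)$. The vectors formed
by the two lengths and the score of these words generate $(1,0,-\beta)$,
$(0,1,-\beta)$, $(0,0,\alpha-\beta)$ and $(0,0,\sigma(a,b)+2\beta)$. By (A2)
they generate $\mathbb Z^3$.

If $\omega\not\equiv1$, choose $e$ with $\omega(e)\ne1$ and subtract the two
versions of (\ref{ends}). Letting $k\to\infty$ last gives $\E_r|h|\to0$. If
$\omega\equiv1$, let $k\to\infty$ in (\ref{ends}) and average over $U$. As
$r\uparrow1$, $\E_rm_l$ tends to the ratio $\kappa$ of the total masses of $H$
and $H_0$. This gives $\E_r|h-\kappa h_0|\to0$.

Put $\kappa=0$ in the first case. In both cases, for $N\ge|u|$,
\[
|H(u)-\kappa H_0(u)|\le
\sum_{w\in\cL,\ |w|\in\{N,N+1\}}W(w)\,|h(w)-\kappa h_0(w)| .
\]
Averaging with weights $(1-r)r^N$ shows that $H=\kappa H_0$. So the residue
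vanishes for $\omega\not\equiv1$. For $\omega\equiv1$ it has the product form
$h_0(u)\kappa(v_0)$, and it is nonzero because $Z(r)\ge c/(1-r)$.
\end{proof}

Let $\cL(i,j,s)$ be the set of canonical words with lengths $i,j$ and score
$s$.

\begin{proposition}
On $[\lambda,\infty)$ the function $\Lambda$ is analytic, with $\Lambda''>0$.
There is a continuous $\Sigma(\theta)>0$ with the following property. Put
$N=i+j$ and
\[
Q=\frac{(i-j)^2}{2N\Sigma}+\frac{(s-N\Lambda'/2)^2}{N\Lambda''},\qquad
g=\frac{e^{-Q}}N,\qquad\bar g=\frac{e^{-\delta Q}}N .
\]
For $\theta$ in a compact set and small $\delta>0$, the total weight of
$\cL(i,j,s)$ is at most $C\bar g$. If $\psi(w)$ depends only on a fixed number
of first and last columns, then
\begin{equation}\label{llt}
\sum_{w\in\cL(i,j,s)}W(w)\psi(w)=\kappa_\psi(\theta)\,g+o(\bar g)
\end{equation}
uniformly as $N\to\infty$, with $\kappa_\psi$ continuous.
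\end{proposition}

\begin{proof}
If the inverse of an analytic matrix has a simple pole with residue of rank
one, the determinant has a simple zero. This is read off from the local Smith
form. So $\det(1-\Pi)$ has a simple zero $z=e^{-\chi(\eta)}$, with $\chi$
analytic near $0$ and $\chi(0)=0$.

Let $\Xi_N(\eta)$ be the sum of $W_{1,\eta}\psi$ over canonical words of size
$N$. For large $L$, its generating function is a finite combination of entries
of $\mathcal G$, up to a polynomial. Lemma \ref{residue}, compactness and
Cauchy's formula give
\begin{equation}\label{xi}
\Xi_N(\eta)=a_\psi(\eta)e^{N\chi(\eta)}+O(e^{-cN})
\end{equation}
for small $\eta$, with $a_\psi$ analytic and $a_1(0)>0$. They also give
$\Xi_N=O(e^{-cN})$ when $\mathrm{Im}\,\eta$ stays away from $0$ modulo $2\pi$
and $\mathrm{Re}\,\eta$ is small enough.

By (\ref{basic}),
$\chi(0,\eta_2)=[\Lambda(\theta+\eta_2)-\Lambda(\theta)]/2$ for real $\eta_2$,
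so $\Lambda$ is analytic. Exchanging the sequences shows that $\chi-\eta_1/2$
is even in $\eta_1$. Hence the Hessian of $\chi$ at $0$ is diagonal. Its
entries are $\Sigma/4$, which defines $\Sigma$, and $\Lambda''/2$.

Suppose that an entry vanishes. By (\ref{xi}), $i(w)$ or $\sco(w)$ then has
bounded variance under the normalized weight at size $N$. Its characteristic
function at a small fixed nonzero argument cannot tend to zero. This
contradicts the bound $O(e^{-cN})$. So both entries are positive.

Fourier inversion now gives (\ref{llt}) with error $o(1/N)$. Inversion along a
contour shifted by a small real $\eta$ bounds the total weight by
$CN^{-1}e^{N\chi(\eta)-\eta_1i-\eta_2s}$. Since $|s|\le CN$, we may take $\eta$
to be a small multiple of $(i,s)/N-\nabla\chi(0)$. This gives the bound
$C\bar g$. The geometric mean of the two error bounds is $o(\bar g)$ once
$\delta$ is halved. All estimates are locally uniform in $\theta$, because a
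change of $\theta$ is a real shift of $\eta_2$.
\end{proof}

From now on $\rho_c=\Lambda'(\lambda)$. It is positive, and $\Lambda'$ maps
$[\lambda,\infty)$ onto $[\rho_c,\sigma_{\max})$.

\paragraph*{Example}
The assumptions can be checked by hand for the test case of
Ref.~\cite{hartmann}, with gaps added. Take four equally likely letters, scores
$+1$ and $-3$, and $(\alpha,\beta)=(7,2)$. Then (A1) is clear, and (A2) holds
because a mismatch has $d=4$ and $\sigma+2\beta=1$.

Put $b(\theta)=(e^\theta+3e^{-3\theta})/4$. The path without gaps gives
$\Lambda\ge\ln b$. For an upper bound, sum $\E e^{\theta\sco}$ over all
alignments from the origin, with an extra factor $e^{t/2}$ per letter. It
suffices to allow one gap of each kind between consecutive aligned pairs. The
sum is then geometric, with ratio
\[
b(\theta)\,e^t\Big(1+\frac{e^{t/2-7\theta}}{1-e^{t/2-2\theta}}\Big)^2 .
\]
If the ratio is below one, then $\Lambda(\theta)\le-t$. This happens for
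$(\theta,t)=(1,0.32)$ and $(1.36,0.01)$, so (A3) follows from Jensen's
inequality. Since $b(1.38)>1$, we get $1.36<\lambda<1.38$. Convexity then gives
$0.84<\rho_c<1$.

The protein system of Ref.~\cite{hartmann} uses BLOSUM62~\cite{blosum} with gap
costs $(12,1)$. Its diagonal entries are at least $4$ and its other entries at
most $3$, which gives (A1). Condition (A2) follows from $\alpha-\beta=11$ and
$\sigma(\mathrm A,\mathrm A)+2\beta=6$. For this system (A3) is the standard
assumption. It is supported by simulations~\cite{gish,island} and is not proved
here.

\paragraph*{Results}
Put $\tau^2=\Lambda''(\lambda)/\rho_c^3$. Let $(\xi_1,\xi_2)$ be the Gaussian
vector with density
\[
\varphi(y)\propto\exp\Big[-\frac{\rho_c(y_1-y_2)^2}{4\Sigma(\lambda)}
-\frac{(y_1+y_2)^2}{8\tau^2}\Big].
\]
Write $t_+=\max(t,0)$, and define the rate function and the crossover function
by
\[
\Phi(\rho)=\sup_{\theta\ge\lambda}[\theta\rho-\Lambda(\theta)],\qquad
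F(t)=e^{(-t)_+^2/(2\tau^2)}\,\E[(t-\xi_1)_+(t-\xi_2)_+].
\]
Thus $\Phi(\rho)=\lambda\rho$ for $\rho\le\rho_c$. On $(\rho_c,\sigma_{\max})$
the function $\Phi$ is analytic and strictly convex.

\begin{theorem}
Assume (A1)--(A3). There are a constant $C_0$ and a continuous function $K>0$
on $[0,\sigma_{\max})$, equal to a constant $K_0$ on $[0,\rho_c]$, such that
the following hold for integer $s$.

(a) Fix $\epsilon>0$. As $n\to\infty$, uniformly for
$C_0\ln n\le s\le(\sigma_{\max}-\epsilon)n$,
\begin{equation}\label{main}
p_n(s)=(1+o(1))\,K(s/n)\,s\,
F\Big(\frac{n-s/\rho_c}{\sqrt s}\Big)\,e^{-n\Phi(s/n)} .
\end{equation}

(b) Fix $t_0>0$. As $n+m\to\infty$, uniformly for
$C_0\ln(n+m)\le s\le\rho_c\min(n,m)+t_0\sqrt s$,
\begin{equation}\label{blast}
p_{nm}(s)=(1+o(1))\,K_0\,e^{-\lambda s}\,\E[(n-L_1)_+(m-L_2)_+],
\end{equation}
where $L_j=s/\rho_c+\sqrt s\,\xi_j$. The same formula holds for $\PP(S\ge s)$,
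with $K_0/(1-e^{-\lambda})$ in place of $K_0$.
\end{theorem}

\begin{proof}
Use $\theta=\lambda$ in (b), and in (a) when $s\le\rho_cn$. Otherwise define
$\theta$ by $\Lambda'(\theta)=s/n$. Then $\theta$ stays in a compact set.

{\em Selecting one alignment.} Say that one path {\em beats} another if it has
a higher score, or the same score and a lexicographically earlier pair (start,
end). Optimal local paths begin and end with diagonal steps. So $S=s$ holds
exactly when some canonical word $w$ with score $s$ and diagonal ends occurs in
the rectangle and is not beaten. This word and its position are unique.

Describe the position by the four distances $\bb=(b_1,\dots,b_4)$ from the box
of $w$ to the sides of the rectangle. Their sum is $|\bb|=n+m-N$, where
$N=|w|$. Only $N\ge2s/\sigma_{\max}$ occurs, and all sums below are restricted
accordingly. In particular $Q\le CN$. Since $P(w)=W(w)e^{-\theta s+\Lambda N/2}$,
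\begin{equation}\label{exact}
p_{nm}(s)\,e^{\theta s-\Lambda(n+m)/2}
=\sum_\bb e^{-\Lambda|\bb|/2}\sum_wW(w)\,\PP(w\text{ is not beaten}\mid w).
\end{equation}

A {\em left rival} is a path that ends with a diagonal step of $w$, shares no
other diagonal step with $w$, and beats the prefix of $w$ ending with that
step. Right rivals are defined likewise. A {\em disjoint rival} is a path that
is disjoint from $w$ and beats it.

The word $w$ is beaten exactly when it has a rival. Indeed, a left or right
rival can be completed along $w$. Conversely, let a path beat $w$ and share a
diagonal step with it. Between the first and last shared diagonal steps it
gains nothing, because $w$ is canonical. So its initial or its final part is a
rival.

{\em Removing long rivals.} A left or right rival is {\em long} if it, or the
part of $w$ that it beats, has size more than $l$. Otherwise it is short.
Suppose that a rival $\pi_2$ of size $t'$ beats a part $\pi_1$ of size $t$.
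Then $t'-t\le|\bb|$, so
\[
\phi(\pi_1)\le\tfrac12[\phi(\pi_1)+\phi(\pi_2)]+\Lambda|\bb|/4 .
\]
By Lemma \ref{two}, the prefixes of size $t$, weighted with the probability of
a left rival of size $t'$, have total weight at most
$Ce^{-c(t+t')}e^{\Lambda|\bb|/4}$.

The rest of $w$ is canonical and its letters are not used by that rival. Its
lengths and score differ from those of $w$ by $O(t)$. The function $Q$ is
Lipschitz on the cone $|s|\le CN$. By the proposition, the rest therefore has
weight at most $C(1+t)e^{C\delta t}\bar g$. Take $\delta$ small and sum over
$t,t'$. Long left rivals then affect the inner sum of (\ref{exact}) by at most
$Ce^{-cl}e^{\Lambda|\bb|/4}\bar g$, and so do long right rivals.

In the same way, disjoint rivals affect it by at most
$C(n+m)^4e^{-cN}e^{\Lambda|\bb|/4}$. This is $o(e^{\Lambda|\bb|/4}\bar g)$ if
$\delta$ is small and $C_0$ is large.

The probability of having no short rival depends only on the first and last $l$
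columns of $w$ and on the numbers $\min(b_j,l)$. So (\ref{llt}) applies, with
finitely many functions $\psi$. The right side of (\ref{exact}) becomes
\begin{equation}\label{sum}
\sum_\bb e^{-\Lambda|\bb|/2}\kappa_l(\theta,\bb)\,g
+O\Big([e^{-cl}+o(1)]\sum_\bb e^{-\Lambda|\bb|/4}\bar g\Big).
\end{equation}
The implied constant does not depend on $l$. The coefficient $\kappa_l$ is
continuous in $\theta$, and it takes a single value $\kappa_l(\theta,\infty)$
when all $b_j\ge l$. Put $K_l=\kappa_l(\lambda,\infty)\rho_c/[2\varphi(0)]$.

{\em Summing over positions.} There are three cases.

(i) Let $\theta=\lambda$. Put $(t_1,t_2)=(n-s/\rho_c,m-s/\rho_c)/\sqrt s$.
These two numbers are bounded below. Write
$(i,j)=(s/\rho_c,s/\rho_c)+\sqrt s\,y$. The points $y$ form a lattice of
density $s$, and
\begin{equation}\label{scaled}
g\sim\frac{\rho_c}{2s}\,\frac{\varphi(y)}{\varphi(0)}
\quad\text{for bounded }y,\qquad
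\bar g\le\frac Cs\,e^{-c|y|^2/(1+|y|)} .
\end{equation}
Each shape has $(n-i+1)_+(m-j+1)_+$ positions. Those with some $b_j<l$
contribute a fraction $O(l/\sqrt s)$ of the order $s(1+t_{1+})(1+t_{2+})$. By
dominated convergence, the main term of (\ref{sum}) is
\[
(K_l+o(1))\,s\,\E[(t_1-\xi_1)_+(t_2-\xi_2)_+].
\]
The expectation is $\asymp(1+t_{1+})(1+t_{2+})$. The sum in the error term is
at most $Cs(1+t_{1+})(1+t_{2+})$.

(ii) Let $n=m$ and $s/n\to\rho_c$ from above. Put $t=(n-s/\rho_c)/\sqrt s<0$.
Taylor expansion gives $\Lambda\sim\rho_c(s/n-\rho_c)/\Lambda''(\lambda)$, that
is, $\Lambda\sqrt s\sim|t|/\tau^2$. Now $s-N\Lambda'/2=\Lambda'|\bb|/2$, so
$\bar g\le Cn^{-1}e^{-c|\bb|^2/n}$. Both sums in (\ref{sum}) are therefore
concentrated on the scale $\ell=\min(\sqrt n,1/\Lambda)$, which diverges, and
both are $O(\ell^4/n)$.

Write $(i,j)=(n,n)-\sqrt s\,y$. The first relation in (\ref{scaled}) holds
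again. The main term is a Riemann sum on the scale $\ell$, and equals
\[
(K_l+o(1))\,s\int_0^\infty\!\!\int_0^\infty y_1y_2\,
e^{-|t|(y_1+y_2)/(2\tau^2)}\varphi(y)\,dy=(K_l+o(1))\,sF(t).
\]
The equality follows by completing the square in $\varphi(t-y_1,t-y_2)$. The
integral also shows that $sF(t)\asymp\ell^4/n$, and that
\begin{equation}\label{Fleft}
F(t)\sim16\tau^8\varphi(0)\,t^{-4}\qquad(t\to-\infty).
\end{equation}

(iii) Let $n=m$ and $s/n\to\rho>\rho_c$. Now $\Lambda$ stays away from zero,
and $g\sim1/(2n)$ for fixed $\bb$. So $n$ times the main term tends to
$\frac12\sum_\bb\kappa_l(\theta,\bb)e^{-\Lambda|\bb|/2}$, where
$\Lambda'(\theta)=\rho$. The sum in the error term is $O(1/n)$. By
(\ref{Fleft}), $nsF(t)$ has a positive limit that depends only on $\rho$.

Divide $p(s)$ by the right side of (\ref{main}) or (\ref{blast}), with the
amplitude omitted. In each case all limit points of this ratio lie within
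$Ce^{-cl}$ of one number. That number is $K_l$ in cases (i) and (ii), and
depends only on $l$ and $\rho$ in case (iii). Since $l$ is arbitrary, the ratio
converges, to $K_0=\lim_lK_l$ or to a limit $K(\rho)$. This holds along every
admissible sequence. Hence $K$ is continuous and the convergence is uniform.

{\em Positivity of the amplitude.} Let $\mathcal N$ count the canonical words
with score $s$ and diagonal ends that occur in the rectangle and have no long
or disjoint rival. Then $\E\mathcal N$ obeys (\ref{exact}) and (\ref{sum}),
with $\kappa_l$ replaced by the coefficient for diagonal ends alone. That
coefficient is positive, because canonical words of size $N$ with diagonal ends
have total weight at least $cZ_{N-4}\ge c$. For a large fixed $l$,
$\E\mathcal N$ is therefore at least a positive multiple of the expression by
which we divided.

Take a word counted by $\mathcal N$. The unbeaten optimal word shares a
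diagonal step with it. Its part up to the first shared diagonal step either has
the same start or is a left rival, which must be short. The same holds at the
other end. So the endpoints of the two words differ by at most $2l$. It follows
that $\mathcal N\le Cl^4$, and that $\mathcal N>0$ implies $s\le S\le s+Cl$.
Thus
\[
\sum_{s\le s'\le s+Cl}p(s')\ge\E\mathcal N/(Cl^4).
\]
The ratios for all these $s'$ have the same limit, so that limit is positive.

Finally, omitting the probability in (\ref{exact}) and using (\ref{scaled})
gives, for all $s\ge1$,
\begin{equation}\label{crude}
p_{nm}(s)\le Ce^{-\lambda s}\min\{nm,\ s(1+t_{1+})(1+t_{2+})\}.
\end{equation}
This allows (\ref{blast}) to be summed over scores by dominated convergence.
\end{proof}

Since $F(t)\sim t^2$ as $t\to\infty$, Eqs.~(\ref{main}) and (\ref{Fleft}) give,
within the range of the theorem,
\begin{equation}
p_n(s)\sim
\begin{cases}
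K_0\,(n-s/\rho_c)^2\,e^{-\lambda s},&(\rho_cn-s)/\sqrt n\to\infty,\\[2pt]
\tilde K(\rho)\,n^{-1}e^{-n\Phi(s/n)},&s/n\to\rho>\rho_c,
\end{cases}
\end{equation}
where $\tilde K(\rho)=16\tau^8\varphi(0)\rho^3\rho_c^4K(\rho)/(\rho-\rho_c)^4$.

This can be compared with the fit (\ref{fit}). For $s/n\to\rho<\rho_c$,
\[
\ln\frac{p_n(s)}{K_0n^2e^{-\lambda s}}\longrightarrow
2\ln\Big(1-\frac\rho{\rho_c}\Big).
\]
Below the threshold, the deviation from the Gumbel tail is thus a bounded
factor. Its logarithm is not quadratic, so no choice of $n$-dependent
parameters makes a Gaussian correction asymptotically exact there. A Gaussian
term appears only above the threshold, where
\[
n\Phi(s/n)=\lambda s+\frac{(s-\rho_cn)^2}{2n\Lambda''(\lambda)}
+O\Big(\frac{(s-\rho_cn)^3}{n^2}\Big).
\]
It is centered at $\rho_cn$, not at the maximum $u$ of the distribution.

The theorem also determines the thermodynamics of the ensemble of
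Ref.~\cite{hartmann}. Its partition function is
$\mathcal Z_n(T)=\sum_se^{s/T}p_n(s)$.

\begin{corollary}
Let $T_c=1/\lambda$. In the ensemble weighted with $e^{S/T}$, the following
hold as $n\to\infty$.

(a) For $T>T_c$, one has $1\le\mathcal Z_n\le Cn^2$, and $S=O(\ln n)$ in
probability.

(b) For $T=T_c$, one has $\mathcal Z_n\sim K_0\rho_cn^3/3$. The law of $S/n$
tends to the density $3(\rho_c-\rho)^2/\rho_c^3$ on $[0,\rho_c]$.

(c) For $0<T<T_c$, evaluate $\Lambda$ and its derivatives at $1/T$. Then
$\mathcal Z_n\sim\tilde K(\Lambda')\sqrt{2\pi\Lambda''/n}\;e^{n\Lambda}$, and
$(S-n\Lambda')/\sqrt{n\Lambda''}$ tends to a standard normal variable.
\end{corollary}

\begin{proof}
Part (a) follows from (\ref{crude}). The same bound shows that scores below
$C_0\ln n$ contribute $O(n^2\ln n)$ at $T_c$, and at most a power of $n$ below
$T_c$.

By (\ref{basic}) and a union bound over endpoints,
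$p_n(s)\le(n+1)^4e^{n\Lambda(\theta)-\theta s}$ for all $\theta\ge\lambda$. Fix
$\theta>1/T$. By strict convexity, scores above $n\Lambda'(\theta)$ are then
negligible. For the remaining scores use (\ref{main}).

At $T_c$, the function $F$ is bounded on the negative axis, so scores above
$\rho_cn$ contribute $O(n^{3/2})$. The other scores give a Riemann sum of
$K_0(n-s/\rho_c)^2$, which proves (b). For $T<T_c$, the function
$\rho/T-\Phi(\rho)$ has its unique maximum $\Lambda$ at $\rho=\Lambda'$, with
second derivative $-1/\Lambda''$. Laplace's method gives (c).
\end{proof}

Hence $n^{-1}\ln\mathcal Z_n(T)\to\max\{0,\Lambda(1/T)\}$. The transition
suggested in Ref.~\cite{hartmann} exists and is of first order, with latent
heat $\rho_c$ per unit length. The free energy has no other singularity at
positive temperature.

\paragraph*{Summary}
For fixed affine gap costs in the logarithmic phase, the rare-event tail of the
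local alignment score is given by the single formula (\ref{main}). Below the
threshold $\rho_cn$ an optimal alignment has length about $s/\rho_c$, and the
correction to the Gumbel tail counts the positions at which it fits. Above the
threshold it fills both sequences, and the rate function becomes strictly
convex. Up to and through the crossover, the finite-size correction of Park
{\em et al.} is asymptotically exact.

The results are asymptotic. They give no rate of convergence and no closed form
for $K$ or $\Lambda$. They do not cover scores below $C_0\ln n$ or the limit
$s/n\to\sigma_{\max}$, and they do not address the equilibration time of the
simulations.

\end{document}
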